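\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{exmp}{Example}[section]

\newcommand{\ind}[1]{I\{#1\}}
\newcommand{\FDR}{\mathrm{FDR}}
\def\qed{\rule{2mm}{2mm}}

\begin{document}

\title{Optimal Thresholds for FDR Control of Redundant Discoveries,\\
with Application to Submodular Counts\\ and Directed Acyclic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When hypotheses overlap, the list of rejections is usually filtered or reweighted before it is reported, so the weight of one discovery depends on which others were made. The Focused BH procedure controls the false discovery rate (FDR) after filtering, but it charges every false rejection in full, even one that the filter largely discounts. Its authors raised the problem of removing this conservativeness while keeping a proof of FDR control. We solve this problem for monotone threshold procedures and for all filters that depend on the data only through the rejection set. We give a necessary and sufficient condition for the BH-type FDR bound, which is the same under independence and positive dependence, and we identify the largest procedure satisfying it. For every monotone filter, its rejections include those of Focused BH. Under a regularity condition on the weights it attains the bound exactly and is admissible. As applications, we control the FDR when discoveries are counted by any monotone submodular function, such as a matroid rank, and we extend selective FDR control from trees to arbitrary directed acyclic graphs, simultaneously over all resolutions. In a normal model with $n$ means, the new procedure reports order $n$ non-redundant discoveries where Focused BH reports $o(n)$.
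\end{abstract}

\noindent KEY WORDS: BH procedure, DAG, false discovery rate, filtering, multiple testing, Shapley value, submodular function.

\section{Introduction}

In many large studies, different hypotheses carry much of the same information. Gene ontology terms share genes, neighboring variants mark the same locus, and some contrasts are linear combinations of others. Investigators respond by reporting representatives of the rejected hypotheses, or by dividing credit among them. The false discovery rate (FDR) of the original rejections says little about the list that results. In this paper, we study FDR control when the weight of a discovery is allowed to depend on the whole rejection set.

Fixed weights were introduced by Benjamini and Hochberg (1997). Fixed groups, which may overlap, are handled by the $p$-filter (Ramdas, Barber et al., 2019). For trees, Yekutieli (2008) studied the outer nodes FDR, and Bogomolov et al.\ (2021), building on Benjamini and Bogomolov (2014), introduced the selective FDR and the TreeBH procedure. For a directed acyclic graph (DAG), the procedures of Guo et al.\ (2018) and Ramdas, Chen et al.\ (2019) respect the graph but count every rejected node once.

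The closest work is that of Katsevich et al.\ (2023). Their Focused BH procedure accepts a general filter and estimates the false discovery proportion at threshold $t$ by $mt$ divided by the filtered number of discoveries, where $m$ is the number of hypotheses. Bogomolov and Nandi (2025) added $p$-value weights, and Organ et al.\ (2026a, b) allowed general sizing functions in the denominator. In these methods, the charge for a false rejection is not reduced when other rejections make it redundant. Katsevich et al.\ (2023, Section 3.3) point out that this can make Focused BH conservative, and call for a numerator that accounts for the filter. They propose a resampling estimate and state that they have no FDR control result for it.

We determine how far the filter can be taken into account. Our main result (Theorem \ref{THM_MAIN}) characterizes the monotone threshold procedures that satisfy the analogue of the BH bound $\alpha m_0/m$, and shows that one of them contains all the others. The answer depends on the kind of monotone filter. If it is deterministic, the Focused BH threshold cannot be raised for any hypothesis that the filter retains. If it is fractional or randomized, and the credit $u$ of a hypothesis can only fall as others are rejected, then its threshold can be multiplied by $1/u$, and by no more. Under a mild further condition, the resulting procedure cannot be enlarged even by procedures that are not monotone (Theorem \ref{THM_EXACT}).

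Two applications follow. Every monotone submodular count of discoveries yields weights of the required kind (Theorem \ref{THM_SUB}). In particular, for any matroid we can report an independent set of hypotheses whose ordinary FDR is controlled. The weights defining the selective FDR also have this property on an arbitrary DAG (Theorem \ref{THM_DAG}). To our knowledge, this gives the first procedure controlling that error rate beyond trees.

Our sufficiency argument rests on the self-consistency and dependency control conditions of Blanchard and Roquain (2008). The regularity condition and the deletion algorithm come from cost sharing, where they appear as cross-monotonicity and the Moulin mechanism (Moulin and Shenker, 2001).

We proceed as follows. Section 2 sets out notation and assumptions. Section 3 develops the general procedure and its optimality. Sections 4 and 5 treat submodular counts and DAGs, and Section 6 compares power. Section 7 discusses what remains open, and Section 8 contains the proofs.

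\section{Preliminaries}

Let $H_1,\ldots,H_m$ be null hypotheses with $p$-values $P=(P_1,\ldots,P_m)\in[0,1]^m$. Write $[m]=\{1,\ldots,m\}$, let $I_0$ index the true nulls, and fix $\alpha\in(0,1)$. We assume throughout that
\begin{equation}\label{EQ_VALID}
\Pr(P_i\le p)\le p\qquad\text{for all } p\in[0,1] \text{ and } i\in I_0 .
\end{equation}
The other $p$-values may have any distribution, including a point mass. Our dependence condition is the usual weak form of the PRDS property of Benjamini and Yekutieli (2001). It holds under independence.

\begin{assumption}\label{ASM} \emph{(Positive Dependence).}
For each $i\in I_0$ and each bounded, coordinatewise non-decreasing $\psi$, the function $p\mapsto E(\psi(P)\mid P_i\le p)$ is non-decreasing where it is defined.
\end{assumption}

A \emph{weight system} specifies numbers $w_i(S)\ge0$, for $i\in S\subseteq[m]$, with $\sum_{i\in S}w_i(S)\le1$. For a procedure with rejection set $R$, the error rate of interest is
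\[
\FDR_w(R)=E\Big(\sum_{i\in R\cap I_0}w_i(R)\Big).
\]
The choice $w_i(S)=1/|S|$ gives the ordinary FDR. We also fix a \emph{budget} $b_1,\ldots,b_m>0$ with sum one, and write $b(I_0)=\sum_{i\in I_0}b_i$. Our goal is the bound
\begin{equation}\label{EQ_GOAL}
\FDR_w(R)\le\alpha\, b(I_0),
\end{equation}
which implies control at level $\alpha$. For $b_i=1/m$, the right side is the familiar $\alpha m_0/m$, where $m_0=|I_0|$.

\begin{exmp}\label{EX_FILTER}\rm (Filters).
A filter gives credit $u_i(S)\in[0,1]$ to each $i\in S$. The filtered number of discoveries is $f(S)=\sum_{i\in S}u_i(S)$, and the weights are $w_i(S)=u_i(S)/f(S)$, with $0/0=0$. The filter is \emph{deterministic} if every credit is $0$ or $1$, and \emph{monotone} if $f$ is non-decreasing under inclusion.

Randomized filters are covered as well. Suppose that, given the data, we report a random subset of $R$ of size $f(R)$ that contains $i$ with probability $u_i(R)$. Then the ordinary FDR of the reported list equals $\FDR_w(R)$. \qed
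\end{exmp}

\begin{exmp}\label{EX_FBH}\rm (The Focused BH Procedure).
Let $\hat t$ be the largest $t\in\{0,P_1,\ldots,P_m\}$ such that $mt\le\alpha f(\{i:P_i\le t\})$. Focused BH applies the filter to $R_F=\{i:P_i\le\hat t\}$. Hence every $i\in R_F$ satisfies $P_i\le\alpha f(R_F)/m$. For monotone filters, it controls the filtered FDR under PRDS (Katsevich et al., 2023). \qed
\end{exmp}

\section{A General Procedure}

A small example shows what Focused BH gives away.

\begin{exmp}\rm
Suppose that all $m$ tests address one question, and that we report a single rejected hypothesis chosen uniformly at random. Then $f(S)=1$ for nonempty $S$, so Focused BH has the Bonferroni threshold $\alpha/m$. Yet a hypothesis rejected along with $s-1$ others is reported with probability only $1/s$. This suggests that the threshold $s\alpha/m$ is affordable. In general, such reasoning gives different thresholds to different members of the same rejection set. \qed
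\end{exmp}

A \emph{threshold system} $t$ specifies numbers $t_i(S)\in[0,1]$ for $i\in S$. It is \emph{monotone} if $t_i(S)\le t_i(S')$ whenever $i\in S\subseteq S'$. We call a set $S$ \emph{feasible} if
\[
P_i\le t_i(S)\quad\text{and}\quad P_i<1\qquad\text{for all } i\in S .
\]
The second requirement is only the convention that a $p$-value of $1$ is never rejected.

\begin{lemma}\label{LEM_FIX}
If $t$ is monotone, there is a feasible set $R_t$ containing every feasible set. It can only grow when $p$-values decrease. It is the limit, reached in at most $m$ steps, of the iteration
\begin{equation}\label{EQ_ITER}
S_0=\{i:P_i<1\},\qquad S_{k+1}=\{i\in S_k:P_i\le t_i(S_k)\}.
\end{equation}
\end{lemma}

We call $R_t$ a \emph{monotone threshold procedure}. The BH procedure, its weighted versions and other stepup procedures with critical constants below one are of this form.

\begin{definition}\label{DEF_SBH} \emph{(The Share-Adjusted BH Procedure).}
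Let $\bar w_i(S)=\max_{S'\supseteq S}w_i(S')$ and
\begin{equation}\label{EQ_TSTAR}
t^*_i(S)=\min\Big\{1,\ \frac{\alpha b_i}{\bar w_i(S)}\Big\},
\end{equation}
where $\alpha b_i/0=\infty$. The share-adjusted BH (SBH) procedure rejects the set $R^*=R_{t^*}$.
\end{definition}

\begin{theorem}\label{THM_MAIN}
Let $w$ be any weight system and $t$ a monotone threshold system. The following statements are equivalent.
\begin{itemize}
\item[(a)] $t_i(S)\,w_i(S)\le\alpha b_i$ for all $i\in S\subseteq[m]$.
\item[(b)] $R_t$ satisfies (\ref{EQ_GOAL}) for every $I_0$ and all $p$-values satisfying Assumption \ref{ASM}.
\item[(c)] $R_t$ satisfies (\ref{EQ_GOAL}) for every $I_0$ and all independent $p$-values.
\end{itemize}
The system $t^*$ is monotone and has these properties. Every other such system satisfies $t\le t^*$, and hence $R_t\subseteq R^*$.
\end{theorem}

We call $w$ \emph{regular} if $w_i(S)\ge w_i(S')$ whenever $i\in S\subseteq S'$, that is, if further rejections never make a discovery more important. In this case $\bar w=w$, and the thresholds need no maximization. The next result compares SBH with Focused BH.

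\begin{corollary}\label{COR_FBH}
Let $w$ come from a monotone filter, and let $b_i=1/m$.
\begin{itemize}
\item[(i)] We have $R_F\subseteq R^*$, and so $f(R^*)\ge f(R_F)$.
\item[(ii)] If $u_i(S)$ is non-increasing in $S$ for each $i$, then $w$ is regular, and for $u_i(S)>0$,
\[
t^*_i(S)=\min\Big\{1,\ \frac{1}{u_i(S)}\cdot\frac{\alpha f(S)}{m}\Big\}.
\]
\item[(iii)] If $u_i(S)=1$, then $t^*_i(S)=\alpha f(S)/m$. In particular, for a deterministic filter, no monotone threshold procedure satisfying (\ref{EQ_GOAL}) can use a larger threshold than Focused BH for a retained hypothesis.
\end{itemize}
\end{corollary}

\begin{remark}\rm
Suppose that the weights in (ii) sum to one and no threshold is truncated at $1$. Then the harmonic mean of $t_i^*(S)$ over $i\in S$ is exactly $\alpha|S|/m$, the BH threshold. Thus SBH redistributes the BH threshold toward the hypotheses that carry little weight, whereas Focused BH lowers it for all of them by the factor $f(S)/|S|$. \qed
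\end{remark}

For regular weights, optimality extends beyond threshold procedures.

\begin{theorem}\label{THM_EXACT}
Suppose that $w$ is regular and $w_i([m])\ge\alpha b_i$ for all $i$.
\begin{itemize}
\item[(i)] If each true null $p$-value is uniform and independent of the vector of the other $p$-values, then $\FDR_w(R^*)=\alpha\,b(I_0)$.
\item[(ii)] Let $R'$ be any Borel procedure that satisfies (\ref{EQ_GOAL}) for every $I_0$ and all independent $p$-values. If $R'(p)\supseteq R^*(p)$ for all $p\in[0,1]^m$, then $R'(p)=R^*(p)$ for Lebesgue almost every $p$.
\end{itemize}
\end{theorem}

When the numbers $w_i([m])$ are positive and sum to one, a natural budget is $b_i=w_i([m])$. For regular $w$, the condition of Theorem \ref{THM_EXACT} then holds, and all thresholds are at most $\alpha$. With this budget, the cost of arbitrary dependence is bounded by an entropy.

\begin{proposition}\label{PROP_ARB}
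If $w$ is regular and $b_i=w_i([m])$, then under any dependence,
\[
\FDR_w(R^*)\le\alpha\sum_{i\in I_0}b_i\{1+\log(1/b_i)\}.
\]
\end{proposition}

\begin{remark}\rm
The resampling proposal of Katsevich et al.\ (2023) replaces $mt$ by the mean filtered count under the global null. They caution that its justification depends on the filter, and monotonicity is indeed not enough. Consider the filter that keeps all of $S$ if $1\in S$, and nothing otherwise. For independent uniform $p$-values, the mean count is $t+(m-1)t^2$. Now let $H_1$ be the only false null, with $P_1=0$. Near $t=\alpha/2$, the estimated false discovery proportion tends to $\alpha/2$ as $m\to\infty$. So at least $(1-o_P(1))m\alpha/2$ hypotheses are reported, all but one falsely, and the FDR tends to one. \qed
\end{remark}

\section{Counting Discoveries with a Submodular Function}

We now start from a count of discoveries and construct the weights. Let $f$ be a non-decreasing set function on $[m]$ with $f(\emptyset)=0$ and $f(\{i\})>0$ for all $i$. Assume that $f$ is \emph{submodular}: the increment $f(A\cup\{i\})-f(A)$ is non-increasing in $A$, for $i\notin A$.

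For an ordering $\pi$ of $[m]$, let $A_i^\pi$ be the set of indices preceding $i$. Fix a distribution $\Pi$ on orderings, and define for $i\in S$
\begin{equation}\label{EQ_SHAPLEY}
\Delta^\pi_i(S)=f\big((S\cap A_i^\pi)\cup\{i\}\big)-f(S\cap A_i^\pi),\qquad
\phi_i(S)=E_{\pi\sim\Pi}\,\Delta^\pi_i(S).
\end{equation}
For uniform $\Pi$, this is the Shapley (1953) value of $i$ in $S$. Its monotonicity in $S$ is known from cooperative game theory (Sprumont, 1990).

\begin{theorem}\label{THM_SUB}
The weights $w_i(S)=\phi_i(S)/f(S)$ are regular and sum to one over each nonempty $S$. The SBH thresholds are therefore $\min\{1,\alpha b_if(S)/\phi_i(S)\}$. Under Assumption \ref{ASM}, the following hold.
\begin{itemize}
\item[(i)] The expected fraction of the count that is not supported by true discoveries satisfies
\[
E\Big(\frac{f(R^*)-f(R^*\setminus I_0)}{f(R^*)}\Big)\le\FDR_w(R^*)\le\alpha\,b(I_0).
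\]
\item[(ii)] Let $f$ be the rank function of a matroid. Draw $\pi\sim\Pi$ independently of the data, and put $B=\{i\in R^*:\Delta_i^\pi(R^*)=1\}$. Then $B$ is a basis of $R^*$, and its ordinary FDR is at most $\alpha\,b(I_0)$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
Exact Shapley values are not needed. We may sample $N$ orderings independently of the data and take $\Pi$ to be their empirical distribution. Conditionally on these orderings, the theorem applies with no approximation error. One step of (\ref{EQ_ITER}) then costs at most $Nm$ evaluations of $f$. \qed
\end{remark}

\begin{exmp}\rm (Linearly Independent Findings).
Suppose that $H_i$ concerns a nonzero contrast $c_i$, and let $f(S)$ be the dimension of the span of $\{c_i:i\in S\}$. Part (ii) reports linearly independent contrasts that span all the rejected ones. If the hypotheses are edges of a graph and $f$ is the size of a spanning forest, it reports a forest. A smooth alternative is $f(S)=\log_2\det(I+C_S)$, where $C_S$ is the submatrix on $S$ of a fixed correlation matrix. In all three cases $\phi_i\le f(\{i\})=1$, so Corollary \ref{COR_FBH} applies with $u_i=\phi_i$. \qed
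\end{exmp}

\begin{exmp}\rm (Disjoint Groups).
Let $f(S)$ count how many of $n$ disjoint groups meet $S$, and take $\Pi$ uniform and $b_i=w_i([m])$. The threshold for a member of group $G$ is
\[
\frac{\alpha f(S)}{n}\cdot\frac{|S\cap G|}{|G|}.
\]
The groups meeting $R^*$ are thus the ones found by applying BH to their Simes $p$-values. Theorem \ref{THM_SUB} extends this known method to redundancy that no partition describes. \qed
\end{exmp}

\begin{exmp}\rm (Gene Sets).
Let $H_i$ concern a nonempty gene set $G_i$. The soft outer nodes filter of Katsevich et al.\ (2023) divides each gene equally among the smallest rejected sets containing it. The credit $u_i(S)$ is the amount received by $G_i$, divided by $|G_i|$. Adding rejections can only lower this credit. The total is $f(S)=\sum_g\max\{1/|G_i|:i\in S,\ g\in G_i\}$, with an empty maximum equal to zero, and it is non-decreasing. By Corollary \ref{COR_FBH}, SBH controls the same error rate as Focused BH, while multiplying the threshold of $H_i$ by $1/u_i(S)$, up to truncation at one. \qed
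\end{exmp}

\begin{remark}\rm
Under PRDS, the procedure of Organ et al.\ (2026a) uses the common threshold $\alpha f(S)/\sum_jf(\{j\})$ for a submodular sizing function. With $b_i\propto f(\{i\})$, our thresholds are at least as large, because $\phi_i(S)\le f(\{i\})$. Their error measure $f(R\cap I_0)/f(R)$ is stricter than ours, however, so this is not a comparison at equal error rates. \qed
\end{remark}

\section{Selective FDR Control on a Directed Acyclic Graph}

Consider a finite DAG with one root, whose leaves are $1,\ldots,m$. Each node $v$ carries the intersection $H_v$ of the hypotheses at the leaves that can be reached from it. Only the leaves need $p$-values. A separate test of $H_v$ can be included by attaching an extra leaf to $v$.

Given a set $S$ of rejected leaves, call a node \emph{active} if it belongs to $S$ or has a descendant in $S$. We reject the hypotheses at all active nodes, so every ancestor of a rejected node is rejected. Let $d_v(S)$ be the number of active children of $v$.

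Imagine an investigator who starts at the root and repeatedly moves to an active child chosen uniformly at random. Let $q_v(S)$ be the probability that this walk visits $v$, with $q_v(\emptyset)=0$. For a leaf $i\in S$, put
\begin{equation}\label{EQ_FLOW}
w_i(S)=q_i(S)=\sum_{\gamma}\ \prod_{v\in\gamma,\ v\ne i}\frac1{d_v(S)},
\end{equation}
where $\gamma$ ranges over all paths from the root to $i$.

A resolution is described by an \emph{antichain} $A$, a set of nodes none of which is an ancestor of another. Its selective false discovery proportion is
\[
\mathrm{sFDP}(A,S)=\sum_{v\in A:\ H_v\text{ true}}q_v(S).
\]
If $S$ is nonempty and every path from the root to a leaf meets $A$, the weights $q_v(S)$ on $A$ sum to one. When the graph is a tree with all leaves at the same depth and $A$ is one of its levels, this is the quantity of Bogomolov et al.\ (2021).

\begin{theorem}\label{THM_DAG}
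The weights (\ref{EQ_FLOW}) are regular. Let $b_i=w_i([m])$, so that the SBH thresholds are $\alpha w_i([m])/w_i(S)$. If the leaf $p$-values satisfy Assumption \ref{ASM}, then
\[
E\Big(\max_{A\text{ antichain}}\mathrm{sFDP}(A,R^*)\Big)=\FDR_w(R^*)\le\alpha\,b(I_0).
\]
The exactness and admissibility statements of Theorem \ref{THM_EXACT} also hold.
\end{theorem}

Because the maximum is inside the expectation, the resolution may be chosen after seeing the data, and may vary across the graph.

\begin{remark}\rm
There is no need to enumerate paths. One upward pass marks the active nodes, and one downward pass computes every $q_v(S)$. Each step of (\ref{EQ_ITER}) therefore takes time linear in the size of the graph. On a tree, the threshold reduces to $\alpha\prod_v d_v(S)/d_v([m])$, with the product over the ancestors of $i$. This is the product form used by TreeBH. \qed
\end{remark}

\begin{exmp}\rm
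Let the root have two children, one with leaves $\{1,2\}$ and the other with leaves $\{2,3\}$. Then $b=(1/4,1/2,1/4)$. On its own, $H_1$ has threshold $\alpha/4$ and $H_2$ has threshold $\alpha/2$. For $S=\{1,2\}$ the weights are $(1/4,3/4)$, and the thresholds rise to $\alpha$ and $2\alpha/3$. For $S=\{1,2,3\}$, all three thresholds equal $\alpha$. \qed
\end{exmp}

\section{A Power Comparison}

The gain over Focused BH matters most when redundant tests are also positively correlated. We show that it can change the order of the number of discoveries, in a model with no disjoint group structure.

Fix $\varepsilon\in(0,1)$ and $\mu>0$. Let $X_1,\ldots,X_n$ be independent normal variables with unit variance. Their means $\mu_1,\ldots,\mu_n$ equal $\mu$ for $\lceil\varepsilon n\rceil$ indices and zero for the rest. For each of the $m=n(n-1)/2$ pairs $e=\{u,v\}$, we test $\mu_u+\mu_v=0$ by
\[
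P_e=\bar\Phi\big((X_u+X_v)/\sqrt2\big),
\]
where $\bar\Phi$ is the standard normal survival function. View the pairs as edges of a graph. Both procedures report a spanning forest of their rejected edges, built greedily in a uniformly random order. For SBH we take $b_e=1/m$.

\begin{proposition}\label{PROP_POWER}
The forests reported by both procedures have FDR at most $\alpha$. There is a constant $\gamma>0$, depending only on $(\alpha,\varepsilon,\mu)$, such that the SBH forest has at least $\gamma n$ edges with probability tending to one as $n\to\infty$. The Focused BH forest has $o_P(n)$ edges.
\end{proposition}

\section{Conclusion}

For any weights that depend only on the rejection set, we have found the largest monotone threshold procedure satisfying the BH-type bound (\ref{EQ_GOAL}). This shows when the numerator of Focused BH can be improved, and by how much. It also yields finite-sample FDR control under positive dependence for submodular counts of discoveries, and for the selective FDR on any DAG.

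Three limitations should be kept in mind. First, we do not treat filters that use the sizes of the $p$-values, such as keeping the most significant member of each cluster. Second, our optimality statements concern the bound $\alpha b(I_0)$. If only the bound $\alpha$ is required, even the BH procedure can be enlarged (Goeman, 2026), and corresponding improvements of SBH remain to be studied. Third, for weights that are not regular, the maximum defining $\bar w$ may be hard to compute. Any regular upper bound on $w$ can be used in its place, at some cost in power.

\section{Proofs}

\subsection{Proof of Lemma \ref{LEM_FIX}}

Let $S$ be feasible. Then $S\subseteq S_0$. If $S\subseteq S_k$, then $P_i\le t_i(S)\le t_i(S_k)$ for each $i\in S$, and so $S\subseteq S_{k+1}$. Thus every feasible set is contained in every $S_k$. The sets $S_k$ decrease, so they stabilize within $m$ steps, and their limit is feasible by (\ref{EQ_ITER}). Finally, a feasible set remains feasible when $p$-values decrease, so $R_t$ can only grow. \qed

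\subsection{Proof of Theorem \ref{THM_MAIN}}

\emph{Proof that (a) implies (b).} Write $R=R_t$, fix $i\in I_0$, and let $T=t_i(R\cup\{i\})$. By Lemma \ref{LEM_FIX}, $T$ is a coordinatewise non-increasing function of $P$. It takes finitely many values. If $i\in R$, then $P_i\le T$ and $Tw_i(R)\le\alpha b_i$. Since $\Pr(P_i=0)=0$, we have almost surely
\begin{equation}\label{EQ_POINT}
w_i(R)\ind{i\in R}\le\alpha b_i\,\frac{\ind{P_i\le T,\ T>0}}{T}.
\end{equation}

The last ratio has mean at most one, by the argument of Benjamini and Yekutieli (2001) and Blanchard and Roquain (2008), which we recall. Let $s_1<\cdots<s_K$ be the positive values of $T$ for which $\Pr(P_i\le s_k)>0$. If there are none, the mean is zero. Otherwise, put
\[
G_k(s)=\Pr(T\le s\mid P_i\le s_k).
\]
The indicator of $\{T\le s\}$ is non-decreasing in $P$, so Assumption \ref{ASM} gives $G_k(s)\ge G_{k-1}(s)$. By (\ref{EQ_VALID}),
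\begin{align*}
E\Big(\frac{\ind{P_i\le T,\ T>0}}{T}\Big)
&=\sum_{k=1}^K\frac{\Pr(P_i\le s_k)}{s_k}\Pr(T=s_k\mid P_i\le s_k)\\
&\le G_1(s_1)+\sum_{k=2}^K\{G_k(s_k)-G_k(s_{k-1})\}\\
&\le G_1(s_1)+\sum_{k=2}^K\{G_k(s_k)-G_{k-1}(s_{k-1})\}=G_K(s_K)\le1 .
\end{align*}
Taking expectations in (\ref{EQ_POINT}) and summing over $i\in I_0$ gives (\ref{EQ_GOAL}).

\medskip
\emph{Proof that (b) implies (c).} Independent $p$-values satisfy Assumption \ref{ASM}.

\medskip
\emph{Proof that (c) implies (a).} Fix $i\in S$. Take $I_0=\{i\}$ and $P_i$ uniform. Set $P_j=0$ for $j\in S\setminus\{i\}$ and $P_j=1$ for $j\notin S$. These $p$-values are independent, and every feasible set is a subset of $S$. If $P_i<t_i(S)$, then $S$ is feasible, so $R_t=S$. Therefore
\[
t_i(S)w_i(S)\le\FDR_w(R_t)\le\alpha b_i .
\]

\emph{Proof of maximality.} The function $\bar w_i$ is non-increasing and dominates $w_i$. Hence $t^*$ is monotone and satisfies (a). Let $t$ be any monotone system satisfying (a). For every $S'\supseteq S$,
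\[
t_i(S)\le t_i(S')\le\min\{1,\alpha b_i/w_i(S')\}.
\]
Minimizing over $S'$ gives $t_i(S)\le t_i^*(S)$. It follows that $R_t$ is feasible for $t^*$, and so $R_t\subseteq R^*$. \qed

\subsection{Proof of Corollary \ref{COR_FBH}}

Suppose that $f(S)>0$. For $i\in S\subseteq S'$, we have $w_i(S')\le1/f(S')\le1/f(S)$. Hence $\bar w_i(S)\le1/f(S)$. Because $f(S)\le m$, this gives
\[
t_i^*(S)\ge\alpha f(S)/m,
\]
which also holds trivially when $f(S)=0$. By Example \ref{EX_FBH}, $R_F$ is feasible for $t^*$, proving (i).

In (ii), the numerator of $u_i(S)/f(S)$ is non-increasing and the denominator is non-decreasing. If $f(S)=0$, then $u_i$ vanishes on $S$ and on all larger sets. So $w$ is regular, and the formula follows from (\ref{EQ_TSTAR}).

In (iii), $w_i(S)=1/f(S)$, so the bound on $\bar w_i(S)$ is attained. The final claim follows from Theorem \ref{THM_MAIN}. \qed

\subsection{Proof of Theorem \ref{THM_EXACT}}

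By regularity, $w_i(S)\ge w_i([m])\ge\alpha b_i>0$. Thus $t_i^*(S)w_i(S)=\alpha b_i$ for all $i\in S$.

Let $R^{(i)}$ be the SBH rejection set when $P_i$ is replaced by zero. It depends only on the other $p$-values, denoted by $P_{-i}$. It contains $i$, since $\{i\}$ is then feasible, and it contains $R^*$ by Lemma \ref{LEM_FIX}. For $P_i<1$, we claim that
\begin{equation}\label{EQ_LOO}
i\in R^*\iff P_i\le t_i^*(R^{(i)}),\qquad\text{and in this case } R^*=R^{(i)} .
\end{equation}
Indeed, if $i\in R^*$, then $P_i\le t_i^*(R^*)\le t_i^*(R^{(i)})$. Conversely, if $P_i\le t_i^*(R^{(i)})$, then $R^{(i)}$ is feasible for the original $p$-values, so $R^{(i)}\subseteq R^*$.

It follows from (\ref{EQ_LOO}) that, for every fixed $p_{-i}$,
\begin{equation}\label{EQ_LINE}
\int_0^1w_i(R^*)\ind{i\in R^*}\,dp_i=w_i(R^{(i)})\,t_i^*(R^{(i)})=\alpha b_i .
\end{equation}

\emph{Proof of part (i).} Integrate (\ref{EQ_LINE}) over the law of $P_{-i}$ and sum over $i\in I_0$.

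\medskip
\emph{Proof of part (ii).} Apply the assumed bound with $I_0=\{i\}$, $P_i$ uniform and $P_{-i}$ constant. For every $p_{-i}$, this gives
\begin{equation}\label{EQ_LINE2}
\int_0^1w_i(R')\ind{i\in R'}\,dp_i\le\alpha b_i .
\end{equation}
Let $D_k$ be the set of $p\in(0,1)^m$ at which $|R^*|=k$ and $R'\ne R^*$. We show by downward induction that each $D_k$ has measure zero. The set $D_m$ is empty. Suppose that $D=\bigcup_{l>k}D_l$ has measure zero, and fix $i$. By Fubini's theorem, for almost every $p_{-i}$, the line obtained by varying $p_i$ meets $D$ in a null set.

Take such a $p_{-i}$ for which $|R^{(i)}|>k$. On the part of the line where $i\in R^*$, (\ref{EQ_LOO}) gives $|R^*|>k$. Hence $R'=R^*$ almost everywhere on that part. By (\ref{EQ_LINE}), it already contributes $\alpha b_i$ to the integral in (\ref{EQ_LINE2}). All weights are positive, so $i\notin R'$ almost everywhere on the rest of the line. A second application of Fubini's theorem shows that
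\[
N_i=\{p\in(0,1)^m:\ i\in R'\setminus R^*,\ |R^{(i)}|>k\}
\]
has measure zero.

If $p\in D_k$, there is some $i\in R'\setminus R^*$. Since $R^{(i)}\supseteq R^*\cup\{i\}$, we have $|R^{(i)}|>k$. Thus $D_k\subseteq\bigcup_iN_i$, which completes the induction. \qed

\subsection{Proof of Proposition \ref{PROP_ARB}}

We have $b_i\le w_i(S)\le1$, so $t_i^*(S)=\alpha b_i/w_i(S)$ lies in $[\alpha b_i,\alpha]$. If $i\in R^*$, then $\max(P_i,\alpha b_i)\le t_i^*(R^*)\le\alpha$. Consequently,
\[
w_i(R^*)\ind{i\in R^*}\le\alpha b_i\,\frac{\ind{P_i\le\alpha}}{\max(P_i,\alpha b_i)} .
\]
The right side is non-increasing in $P_i$. By (\ref{EQ_VALID}), its mean for $i\in I_0$ is at most its mean under the uniform law, which is $\alpha b_i\{1+\log(1/b_i)\}$. \qed

\subsection{Proof of Theorem \ref{THM_SUB}}

Fix an ordering $\pi$. The increments in (\ref{EQ_SHAPLEY}) are non-negative, and they telescope to
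\[
\sum_{i\in S}\Delta_i^\pi(S)=f(S).
\]
If $i\in S\subseteq S'$, then $S\cap A_i^\pi\subseteq S'\cap A_i^\pi$, so submodularity gives $\Delta_i^\pi(S')\le\Delta_i^\pi(S)$. Both facts persist after averaging over $\pi$. Since $f$ is non-decreasing and positive on nonempty sets, $w$ is regular and sums to one. The bound on $\FDR_w(R^*)$ now follows from Theorem \ref{THM_MAIN}.

For part (i), observe that
\[
\sum_{i\in S\setminus I_0}\phi_i(S)\le\sum_{i\in S\setminus I_0}\phi_i(S\setminus I_0)=f(S\setminus I_0).
\]
Subtracting from $f(S)$ gives $\sum_{i\in S\cap I_0}\phi_i(S)\ge f(S)-f(S\setminus I_0)$. Divide by $f(S)$ and take $S=R^*$.

For part (ii), each increment of a rank function is $0$ or $1$. An element of $R^*$ belongs to $B$ exactly when it lies outside the span of the earlier elements of $R^*$. Thus $B$ is the greedy basis, and $|B|=f(R^*)$ for every $\pi$. Given the data, $i\in R^*$ belongs to $B$ with probability $\phi_i(R^*)$. Therefore
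\[
E\Big(\frac{|B\cap I_0|}{|B|\vee1}\Big)=\FDR_w(R^*)\le\alpha\,b(I_0). \quad\qed
\]

\subsection{Proof of Theorem \ref{THM_DAG}}

Every active node that is not a leaf has an active child. For nonempty $S$, the walk therefore ends in $S$, and the weights sum to one.

If $i\in S$, every node on every path from the root to $i$ is active. The paths in (\ref{EQ_FLOW}) are thus the same for all sets containing $i$. Each $d_v(S)$ is non-decreasing in $S$, so every term of (\ref{EQ_FLOW}) is non-increasing, and $w$ is regular. The numbers $b_i=w_i([m])$ are positive and sum to one. Hence Theorems \ref{THM_MAIN} and \ref{THM_EXACT} apply.

The walk visits at most one node of an antichain $A$. So $\mathrm{sFDP}(A,S)$ is the probability that it visits a node $v\in A$ with $H_v$ true. All leaves below such a node are true nulls, and the walk then ends in $I_0$. It follows that
\[
\mathrm{sFDP}(A,S)\le\sum_{i\in S\cap I_0}w_i(S),
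\]
with equality when $A$ is the set of leaves. Maximize over $A$, put $S=R^*$, and take expectations. \qed

\subsection{Proof of Proposition \ref{PROP_POWER}}

\emph{FDR control.} Write $Z_e=(X_u+X_v)/\sqrt2$ for $e=\{u,v\}$. For a null edge $e$, each $Z_{e'}$ equals $\rho_{ee'}Z_e$ plus a residual, where $\rho_{ee'}\ge0$ and the vector of residuals is independent of $Z_e$. Hence $E(\psi(P)\mid P_e=p)$ is non-decreasing in $p$ for non-decreasing $\psi$, and Assumption \ref{ASM} follows. Theorem \ref{THM_SUB}(ii) gives FDR control for SBH. For Focused BH, apply Theorem \ref{THM_MAIN} to the monotone thresholds $\alpha f(S)/m$, whose largest feasible set is $R_F$.

\medskip
\emph{The SBH forest.} For $x>0$, let $\gamma=\gamma(x)=\varepsilon\bar\Phi(x-\mu)/2$. As $x\to\infty$,
\[
\log\bar\Phi(\sqrt2x)=-x^2+O(\log x),\qquad \log\gamma^2=-(x-\mu)^2+O(\log x).
\]
Since $\mu>0$, we can fix $x$ with $\bar\Phi(\sqrt2x)\le\alpha\gamma^2$.

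Let $U=\{u:X_u\ge x\}$. By the law of large numbers, $|U|\ge\gamma n+1$ with probability tending to one. On this event, let $S$ be the set of all pairs within $U$. By symmetry, $w_e(S)=1/|S|$ for each $e\in S$. Therefore
\[
t_e^*(S)=\frac{\alpha|S|}{m}=\alpha\,\frac{|U|(|U|-1)}{n(n-1)}\ge\alpha\gamma^2\ge\bar\Phi(\sqrt2x)\ge P_e .
\]
So $S$ is feasible, and $f(R^*)\ge f(S)=|U|-1\ge\gamma n$.

\medskip
\emph{The Focused BH forest.} Since $f\le n-1$, every edge $\{u,v\}\in R_F$ has $p$-value at most $2\alpha/n$. This forces
\[
X_u+X_v\ge\sqrt2\,\bar\Phi^{-1}(2\alpha/n)=(2+o(1))\sqrt{\log n}.
\]
With probability tending to one, $\max_uX_u\le1.45\sqrt{\log n}$. On that event and for large $n$, both endpoints of every rejected edge have $X_u\ge\frac12\sqrt{\log n}$. The expected number of such vertices is at most $n\bar\Phi(\frac12\sqrt{\log n}-\mu)=o(n)$. A forest has no more edges than it has endpoints, so $f(R_F)=o_P(n)$. \qed

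\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Benjamini, Y. and Bogomolov, M. (2014). Selective inference on multiple families of hypotheses. \emph{J. Roy. Statist. Soc. Ser. B} 76, 297--318.

Benjamini, Y. and Hochberg, Y. (1997). Multiple hypotheses testing with weights. \emph{Scand. J. Statist.} 24, 407--418.

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.

Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. \emph{Electron. J. Statist.} 2, 963--992.

Bogomolov, M. and Nandi, S. (2025). Leveraging the group structure of hypotheses for more powerful multiple testing with FDR control for the filtered rejection set. arXiv:2509.15444.

Bogomolov, M., Peterson, C. B., Benjamini, Y. and Sabatti, C. (2021). Hypotheses on a tree: new error rates and testing strategies. \emph{Biometrika} 108, 575--590.

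Goeman, J. (2026). A uniform improvement of the Benjamini--Hochberg procedure via e-closure. arXiv:2606.01854.

Guo, W., Lynch, G. and Romano, J. P. (2018). A new approach for large scale multiple testing with application to FDR control for graphically structured hypotheses. arXiv:1812.00258.

Katsevich, E., Sabatti, C. and Bogomolov, M. (2023). Filtering the rejection set while preserving false discovery rate control. \emph{J. Amer. Statist. Assoc.} 118, 165--176. Section numbers refer to arXiv:1809.01792.

Moulin, H. and Shenker, S. (2001). Strategyproof sharing of submodular costs: budget balance versus efficiency. \emph{Econom. Theory} 18, 511--533.

Organ, S., Kenney, T. and Gu, H. (2026a). Setwise hierarchical variable selection and the generalized linear step-up procedure for false discovery rate control. arXiv:2603.02160.

Organ, S., Kenney, T. and Gu, H. (2026b). Hypergraph variable selection with false discovery rate control. arXiv:2606.20514.

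Ramdas, A., Barber, R. F., Wainwright, M. J. and Jordan, M. I. (2019). A unified treatment of multiple testing with prior knowledge using the p-filter. \emph{Ann. Statist.} 47, 2790--2821.

Ramdas, A., Chen, J., Wainwright, M. J. and Jordan, M. I. (2019). A sequential algorithm for false discovery rate control on directed acyclic graphs. \emph{Biometrika} 106, 69--86.

Shapley, L. S. (1953). A value for $n$-person games. In \emph{Contributions to the Theory of Games II}, 307--317. Princeton University Press.

Sprumont, Y. (1990). Population monotonic allocation schemes for cooperative games with transferable utility. \emph{Games Econom. Behav.} 2, 378--394.

Yekutieli, D. (2008). Hierarchical false discovery rate-controlling methodology. \emph{J. Amer. Statist. Assoc.} 103, 309--316.

\endgroup

\end{document}
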